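\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{Point sets with many furthest neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct sets of $n$ points in $\R^3$, no three on a line, with $\Omega(n\log n/\log\log n)$ furthest neighbour pairs. The same bound holds for incidences between $n$ points and $n$ empty spheres, no two of which pass through the same pair of points.

Edelsbrunner and Sharir bounded both quantities by $O(n^{4/3})$ in 1991. To our knowledge only linear lower bounds were known. Our construction shows that neither quantity is linear.
\end{abstract}

\maketitle

\section{Introduction.}

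An ordered pair $(p,q)$ of points of a finite set is a \emph{furthest neighbour pair} if no point of the set is further from $p$ than $q$ is. Among $n$ points in the plane there are fewer than $3n$ such pairs \cite{avis,skiena}. In $\R^3$ the maximum is $n^2/4+O(n)$, as shown by Avis, Erd\H os and Pach \cite{aep}. This order is attained by a very degenerate set, with half of the points on a circle and the other half on its axis.

What happens when no three points are collinear? Edelsbrunner and Skiena \cite{skiena} showed that the number of pairs is then subquadratic. Their bound was improved by Chung \cite{chung}, by Clarkson, Edelsbrunner, Guibas, Sharir and Welzl \cite{cegsw}, and then to $O(n^{4/3})$ by Edelsbrunner and Sharir \cite{es}. As far as we know, no superlinear example had been found, so the answer could have been $O(n)$, as in the plane. We show that it is not.

\begin{theorem}\label{theorem:main}
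There is a constant $c>0$ such that for every sufficiently large $n$ some set of $n$ points in $\R^3$, no three of them collinear, has at least $c\cdot n\log n/\log\log n$ furthest neighbour pairs.
\end{theorem}

The furthest neighbours of a point lie on a sphere which encloses the rest of the set. We deduce Theorem~\ref{theorem:main} from the following statement about such spheres.

\begin{theorem}\label{theorem:spheres}
For all integers $m\geq 3$ and $r\geq 1$ there are a set $P$ of $m^r$ points and a family of $rm^{r-1}$ spheres in $\R^3$ such that:
\begin{itemize}
\item[(a)] Each sphere passes through exactly $m$ points of $P$, each point of $P$ lies on exactly $r$ spheres, and two spheres share at most one point of $P$.
\item[(b)] For each sphere, the points of $P$ which are not on it are inside it.
\item[(c)] The centres of all the spheres are inside each sphere.
\item[(d)] The centres and the points of $P$ are all distinct, and no three of them are collinear.
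\end{itemize}
The same holds with ``outside'' in place of ``inside'' in \textup{(b)}.
\end{theorem}

In the second version the spheres contain no point of $P$ in their interiors. Taking $m=r$ gives $n$ points and $n$ empty spheres with $\Omega(n\log n/\log\log n)$ incidences. Equivalently, it gives $n$ red and $n$ blue points such that every blue point has $\Omega(\log n/\log\log n)$ nearest red neighbours.

Edelsbrunner and Sharir obtain their bound by lifting the points to a paraboloid in $\R^4$, where the spheres become supporting hyperplanes. If we forget the paraboloid, a superlinear example can be read off from a theorem of Ziegler \cite{ziegler}, which is the closest earlier work.

\begin{proposition}\label{proposition:hyperplanes}
For every even $m\geq 4$ and every $r\geq 2$ there is a $4$-polytope with $m^r$ vertices which has $rm^{r-1}$ supporting hyperplanes, each containing $m$ vertices and no two containing the same pair of vertices.
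\end{proposition}

\begin{proof}
Ziegler constructs a polytope combinatorially equivalent to a product of $r$ polygons with $m$ vertices each, together with a projection to $\R^4$ which strictly preserves all the vertices, all the edges and all $rm^{r-1}$ copies of the factors. Choose a hyperplane exposing each of these $m$-gons.
\end{proof}

To say anything about distances we need such a configuration on the paraboloid. This is an additional equation for every vertex, and the vertices cannot be moved one at a time because the polygons have to stay planar. Our configuration has the same incidence pattern as Ziegler's, and like the deformed products of Amenta and Ziegler \cite{az} it gives each factor its own scale. The proof does not use their results.

We build $P$ in $r$ rounds. In each round we take $m$ translates of the current set along a line and then bend the result slightly by a M\"obius transformation. The $m$ copies of a point lie on a circle, and they stay on a circle in all later rounds. One sphere serves all $m$ copies, however large $m$ is, so the centres cost little. It remains to choose the bendings so that every circle lies on a sphere with all the other points on one side. This is an open condition, and we check it to first order.

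We do not determine the exact order of growth. Also, our spheres need not have equal radii, so we do not obtain a superlinear bound for bichromatic minimum distance pairs, which are also studied in \cite{es}.

\section{Proof of the main result.}

\subsection{Proof of Theorem~\ref{theorem:main} assuming Theorem~\ref{theorem:spheres}.}

Let $r$ be the largest integer with $2r^r\leq n$, and let $m$ be the largest integer with $2m^r\leq n$. Then $r=(1+o(1))\log n/\log\log n$ and $m\geq r$. Moreover,
\[
n<2(m+1)^r\leq 2e\cdot m^r.
\]
Take the points and the centres given by the first version of Theorem~\ref{theorem:spheres}. There are $m^r+rm^{r-1}\leq n$ of them. By (c), the region inside all the spheres is open and non-empty. Add generic points of this region until there are $n$ points, no three collinear.

By (b) and (c), the furthest neighbours of a centre are the $m$ points on its sphere. This gives $rm^r>rn/(2e)$ furthest neighbour pairs. \qed

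\subsection{Required lemmas.}

Fix $m\geq 3$ and $r\geq 1$, and let $\Gamma=\{0,\ldots,m-1\}^r$. A \emph{row in direction $k$} is a subset of $\Gamma$ obtained by fixing all coordinates except the $k$th. There are $rm^{r-1}$ rows, every element of $\Gamma$ is in $r$ of them, and two rows share at most one element.

Put $B=4m$. For $a\in\Gamma$ and $0\leq j\leq r$ define
\[
x_j(a)=1+a_1B+a_2B^2+\cdots+a_jB^j.
\]
The number $x_j(a)$ determines $a_1,\ldots,a_j$. In particular, $x_r$ is injective on $\Gamma$.

The next lemma is the first order version of Theorem~\ref{theorem:spheres}. It is proved in Section~\ref{section:grid}.

\begin{lemma}\label{lemma:grid}
There are numbers $w_1,\ldots,w_r>0$ such that the functions
\[
u=-\sum_{j=1}^r w_j\,(jx_j^2+x_j),\qquad v=\sum_{j=1}^r w_j\,x_j^2
\]
on $\Gamma$ have the following property. For every row $\ell$ there are a number $\xi\in(0,r)$ and a polynomial $q$ of degree at most $2$ such that $u+\xi v-q(x_r)$ is zero on $\ell$ and positive on $\Gamma\setminus\ell$.
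\end{lemma}

Denote the coordinates of a point $p\in\R^3$ by $X,Y,Z$, and let $e_1=(1,0,0)$. M\"obius transformations can bend the $X$-axis by any quadratic polynomial without constant term, in the following sense.

\begin{lemma}\label{lemma:bend}
Let $b,c\in\R^3$ be orthogonal to $e_1$. There are M\"obius transformations $H_\tau$, $\tau\in\R$, such that whenever $p(\tau)=te_1+\tau y+O(\tau^2)$ as $\tau\to 0$, with $t\in\R$ and $y\in\R^3$, we have
\[
H_\tau(p(\tau))=te_1+\tau(y+t^2b+tc)+O(\tau^2).
\]
\end{lemma}

\begin{proof}
Conjugating the translation by $\tau b$ with the inversion in the unit sphere gives the M\"obius transformation
\[
S_\tau(p)=\frac{p+\tau|p|^2b}{1+2\tau\langle p,b\rangle+\tau^2|b|^2|p|^2}
=p+\tau\bigl(|p|^2b-2\langle p,b\rangle p\bigr)+O(\tau^2).
\]
The linear map $Ap=\langle p,e_1\rangle c-\langle p,c\rangle e_1$ is skew-symmetric, so $R_\tau=\exp(\tau A)$ is a rotation, and $R_\tau(p)=p+\tau Ap+O(\tau^2)$. Both estimates are uniform on bounded sets. At $p=te_1$ the coefficients of $\tau$ are $t^2b$ and $tc$, respectively. So we can take $H_\tau=S_\tau\circ R_\tau$.
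\end{proof}

Let $\mathcal S$ be the $5$-dimensional space of functions on $\R^3$ with basis $|p|^2,X,Y,Z,1$. By a \emph{generalized circle} we mean a circle or a line. The functions in $\mathcal S$ which vanish at three distinct points form a $2$-dimensional space, and they all vanish on the generalized circle through these points.

\begin{lemma}\label{lemma:circles}
For every $\delta>0$ there are distinct points $p(a)\in\R^3$, $a\in\Gamma$, and a function $G_\ell\in\mathcal S$ for each row $\ell$, such that:
\begin{itemize}
\item[(I)] For each row $\ell$, the points $p(a)$ with $a\in\ell$ lie on a generalized circle $C_\ell$.
\item[(II)] $G_\ell(p(a))$ is zero for $a\in\ell$ and positive for $a\notin\ell$.
\item[(III)] $|p(a)-x_r(a)e_1|<\delta$, and all coefficients of $G_\ell-Y$ are less than $\delta$ in absolute value.
\end{itemize}
\end{lemma}

\begin{proof}
Take $w_j,u,v$ from Lemma~\ref{lemma:grid} and put $\sigma=\delta/(2r)$. For $1\leq j\leq r$, let $H_{j,\tau}$ be given by Lemma~\ref{lemma:bend} for the vectors
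\[
b_j=w_j\,(0,-j,1/\sigma),\qquad c_j=w_j\,(0,-1,0).
\]
For small $\tau>0$ define
\[
p_0(a)=e_1,\qquad p_j(a)=H_{j,\tau}\bigl(p_{j-1}(a)+a_jB^je_1\bigr),\qquad p(a)=p_r(a).
\]
By Lemma~\ref{lemma:bend} and induction,
\[
p_j(a)=x_j(a)e_1+\tau\sum_{i=1}^j\bigl(x_i(a)^2b_i+x_i(a)c_i\bigr)+O(\tau^2).
\]
For $j=r$ this reads
\begin{equation}\label{equation:points}
p(a)=\bigl(x_r(a),\ \tau u(a),\ \tau v(a)/\sigma\bigr)+O(\tau^2).
\end{equation}
In particular, the points are distinct when $\tau$ is small.

Let $\ell$ be a row in direction $k$. The point $p_{k-1}(a)$ is the same for all $a\in\ell$, so the points $p_{k-1}(a)+a_kB^ke_1$ are collinear. The maps applied to them afterwards are M\"obius transformations which do not depend on $a\in\ell$. This proves (I).

Take $\xi$ and $q$ for the row $\ell$ from Lemma~\ref{lemma:grid}. We look for $G_\ell$ in the form
\[
G_\ell=Y+\sigma\xi Z-\tau\bigl(\alpha|p|^2+\beta X+\gamma\bigr).
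\]
By \eqref{equation:points}, as $\tau\to 0$ the values at $p(a)$ of the functions $(Y+\sigma\xi Z)/\tau$, $|p|^2$ and $X$ tend to $u(a)+\xi v(a)$, $x_r(a)^2$ and $x_r(a)$, respectively. Require that $G_\ell/\tau$ vanish at $p(a)$ for three fixed elements $a\in\ell$. This is a linear system for $\alpha,\beta,\gamma$ whose matrix tends to an invertible Vandermonde matrix. So for small $\tau$ it has a unique solution, and this solution tends to the coefficients of $q$.

By (I), the function $G_\ell$ then vanishes at all $m$ points of the row. For $a\notin\ell$ we have
\[
G_\ell(p(a))/\tau\longrightarrow u(a)+\xi v(a)-q(x_r(a))>0.
\]
Finally, $0<\sigma\xi<\delta/2$, and the other coefficients of $G_\ell-Y$ are $O(\tau)$. There are finitely many points and rows, so (II) and (III) hold for all sufficiently small $\tau>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:spheres}.}

Put $s=-1$ for the first version of the theorem and $s=1$ for the second. Apply Lemma~\ref{lemma:circles} with a small $\delta$. We invert the configuration in a point $o$ within distance $\delta$ of $(0,s,0)$, and then adjust the spheres to put their centres in general position.

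\medskip
{\bf The point $o$.} Let $W_\ell\subset\mathcal S$ be the $2$-dimensional space of functions vanishing on $C_\ell$. By (II), different rows have different spaces $W_\ell$. We choose $o$ so that
\begin{equation}\label{equation:generic}
|p-o|^2\notin W_\ell+W_{\ell'}\qquad\text{for all rows }\ell,\ell'.
\end{equation}
This is possible. Indeed, $W_\ell+W_{\ell'}$ lies in the kernel of a non-zero linear functional on $\mathcal S$, and the value of this functional on $|p|^2-2\langle o,p\rangle+|o|^2$ is a non-zero polynomial in $o$.

\medskip
{\bf The spheres.} Let $\iota(p)=(p-o)/|p-o|^2$ and $P=\{\iota(p(a)):a\in\Gamma\}$. If $G\in\mathcal S$ has coefficient $\lambda$ at $|p|^2$, put
\[
G^*(y)=G(o)|y|^2+\langle\nabla G(o),y\rangle+\lambda.
\]
Then $G^*(\iota(p))=G(p)/|p-o|^2$. So $G_\ell^*$ vanishes at the $m$ points of $P$ indexed by $\ell$ and is positive at the others.

By (III), as $\delta\to 0$ each $G_\ell^*$ tends to $s|y|^2+y_2$. Hence for small $\delta$ its zero set is a sphere $\Sigma_\ell$, with radius close to $1/2$ and centre close to $(0,-s/2,0)$. The function $G_\ell^*$ is positive exactly inside $\Sigma_\ell$ if $s=-1$, and exactly outside $\Sigma_\ell$ if $s=1$. This proves (a), (b) and (c).

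\medskip
{\bf The axes.} The image of $C_\ell$ lies on $\Sigma_\ell$ and spans a circle there. Let $A_\ell$ be the axis of this circle, that is, the line formed by the centres of the spheres containing it.

As $\delta\to 0$, the points of $P$ tend to distinct points of a fixed circle, the inverse of the $X$-axis. So for small $\delta$ no three points of $P$ are collinear. Each $A_\ell$ is determined by three points of $P$, so it tends to the axis of this fixed circle. Hence for small $\delta$ it contains no point of $P$.

We claim that the lines $A_\ell$ are distinct. Consider the linear map
\[
J\colon\mathcal S\to\R^4,\qquad J(G)=\bigl(2G(o),-\nabla G(o)\bigr).
\]
Its kernel is spanned by $|p-o|^2$, so by \eqref{equation:generic} it is injective on each $W_\ell+W_{\ell'}$. If $G\in W_\ell$ and $G(o)\neq 0$, then $J(G)$ gives homogeneous coordinates of the centre of the sphere $G^*=0$. Thus the $2$-dimensional space $J(W_\ell)$ represents the line $A_\ell$. For $\ell\neq\ell'$ we have $J(W_\ell)\neq J(W_{\ell'})$, which proves the claim.

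\medskip
{\bf General position.} Slide the centre of $\Sigma_\ell$ along $A_\ell$, keeping its circle on the sphere. All the other conditions in (a), (b) and (c) are strict inequalities, so they survive sufficiently small slides of all the centres.

Place the centres one at a time. When placing the centre of $\Sigma_\ell$, avoid all the other axes, and avoid every line through two points among $P$ and the centres already placed. The line $A_\ell$ contains no point of $P$ and no earlier centre, so it is different from each of the lines to be avoided. Only finitely many positions are therefore excluded. The resulting centres satisfy (d). \qed

\section{Proof of Lemma~\ref{lemma:grid}.}\label{section:grid}

By induction on $j$ we have $1\leq x_j\leq mB^j$. Put
\[
N=mB^r,\qquad M=9r^2N^3,\qquad w_j=M^j.
\]
Let $\ell$ be a row in direction $k$. Fix an element $\bar a\in\ell$ and write $\bar x_j=x_j(\bar a)$. Set
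\[
\xi=k-1+\frac{1}{2\bar x_{k-1}},\qquad g_j(t)=(\xi-j)t^2-t.
\]
Then $k-1<\xi\leq k-\frac12$, and
\[
u+\xi v=\sum_{j=1}^r w_j\,g_j(x_j).
\]
The polynomial $g_j$ is convex for $j<k$ and concave for $j\geq k$. The convex terms will detect a change in the coordinates before the $k$th, and the concave terms a change in the coordinates after it. Define
\[
q(t)=\sum_{j=1}^{k-1}w_j\,g_j(\bar x_j)+\sum_{j=k}^r w_j\,g_j(t-\bar x_r+\bar x_j).
\]

Take $a\in\Gamma$, write $x_j=x_j(a)$, and put
\[
\Delta_j=(x_r-x_j)-(\bar x_r-\bar x_j)=\sum_{i>j}(a_i-\bar a_i)B^i.
\]
Then $u(a)+\xi v(a)-q(x_r)=T_1+T_2$, where
\[
T_1=\sum_{j=1}^{k-1}w_j\bigl(g_j(x_j)-g_j(\bar x_j)\bigr),\qquad
T_2=\sum_{j=k}^r w_j\bigl(g_j(x_j)-g_j(x_j+\Delta_j)\bigr).
\]

\medskip
{\bf The coordinates before the $k$th.} If $a_i=\bar a_i$ for all $i<k$, then $T_1=0$. Otherwise $k\geq 2$, and $x_{k-1}$ and $\bar x_{k-1}$ are different integers. By the choice of $\xi$,
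\[
g_{k-1}(x_{k-1})-g_{k-1}(\bar x_{k-1})=\frac{(x_{k-1}-\bar x_{k-1})^2}{2\bar x_{k-1}}\geq\frac{1}{2N}.
\]
For $1\leq t\leq N$ we have $|g_j(t)|\leq 2rN^2$. So each of the remaining terms of $T_1$ is at most $4rN^2M^{k-2}$ in absolute value, and
\[
T_1\geq M^{k-2}\left(\frac{M}{2N}-4r^2N^2\right)>0.
\]

\medskip
{\bf The coordinates after the $k$th.} Let $j\geq k$, so that $j-\xi\geq\frac12$. We have
\[
g_j(x_j)-g_j(x_j+\Delta_j)=\Delta_j\cdot\bigl((j-\xi)(2x_j+\Delta_j)+1\bigr).
\]
If $\Delta_j>0$, both factors are positive. If $\Delta_j<0$, then $\Delta_j\leq-B^{j+1}=-4mB^j$, because $\Delta_j$ is a multiple of $B^{j+1}$. In this case $2x_j+\Delta_j\leq-2mB^j<-2$, and both factors are negative.

So $T_2\geq 0$, with equality exactly when $\Delta_j=0$ for all $j\geq k$. This happens exactly when $a_i=\bar a_i$ for all $i>k$.

\medskip
Thus $T_1+T_2$ is non-negative, and it is zero if and only if $a$ agrees with $\bar a$ in every coordinate except possibly the $k$th, that is, if and only if $a\in\ell$. \qed

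\end{document}
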